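\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\zee}{\mathfrak{z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}

\begin{document}
\title{From Grassmannians to moduli spaces of sheaves, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Carlsson's vertex operator formula for the
equivariant Euler characteristics of tautological classes on the moduli space of
framed torsion-free sheaves on $\mathbb{P}^2$. The trace in that formula is a
constant term. We identify it with the sum over fixed points by starting from the
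residue theorem in one variable and twice replacing the framing weights by
geometric progressions. The proof works in every rank and gives an explicit
bound for the required power of the determinant bundle.
\end{abstract}

\section{Introduction}
Let $\cM_{r,n}$ be the moduli space of torsion-free sheaves on $\mathbb{P}^2$ of
rank $r$ with $c_2=n$, framed along the line at infinity. It carries a
tautological bundle $\cV$ of rank $n$, with determinant $\cL$, and an action of a
torus with coordinates $z_1,z_2,w_1,\dots,w_r$. The $z_i$ scale the plane and the
$w_j$ scale the framing. Using the Schur functors $\mathbb{S}_\mu$, define a
bilinear form on the ring $\Lambda$ of symmetric functions by
\[
(s_\mu,s_\nu)_{\cM_{r,n},k}=\sum_i(-1)^i\ch H^i\bigl(\cM_{r,n},\,
\mathbb{S}_\mu(\cV)^*\otimes\mathbb{S}_\nu(\cV)\otimes\cL^k\bigr).
\]
Put $M=(1-z_1)(1-z_2)$ and $W=w_1+\cdots+w_r$. Our subject is the main theorem of
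Carlsson's paper \cite{C1}.

\begin{thma}
Let $f,g\in\Lambda$ and $r,n\geq0$. The sequence $k\mapsto(f,g)_{\cM_{r,n},k}$ has
the following two properties, and no other sequence in $\C(z_i,w_j)$ has both.
\begin{itemize}
\item[a.] For some polynomial $P$ over $\C(z_i,w_j)$ in $r+2$ variables,
\[(f,g)_{\cM_{r,n},k}=P(z_i^k,w_j^k)\quad\mbox{for all $k$.}\]
\item[b.] For some $k_0$ and all $k\geq k_0$,
\begin{equation}
\label{main}
(f,g)_{\cM_{r,n},k}=\Tr_\Lambda\varphi_{(1-M)p_1}m_f^*\Gamma_+(W)\pi_n
m_{e_n^k}\Gamma_-(z_1z_2\ov W)m_g.
\end{equation}
\end{itemize}
\end{thma}
\noindent
The operators are recalled in section \ref{prelim}. We will see that
$k_0=\max(0,\deg f-r+1)$ is large enough.

\subsection{} The proof in \cite{C1} first computes similar Euler characteristics
on a Grassmannian, using Martin's theorem \cite{Mar}, an expansion by minors, and
the boson-fermion correspondence. It then passes to $\cM_{r,n}$ by inserting a
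correction factor that depends on an auxiliary variable, letting the Grassmannian
grow, and continuing analytically in that variable. Carlsson later turned this
passage into a general projection formula \cite{C3}, proved by comparing iterated
residues and estimating orders of vanishing, and applied it in rank one. These two
papers are the closest to ours. From them we take the idea of cutting the fixed
points out of a large Grassmannian, and of measuring the error by its order of
vanishing.

There are other routes to \eqref{main}. Its right side is a contour integral of
the kind introduced by Moore, Nekrasov and Shatashvili \cite{MNS,Nek}; see
\cite{C2} for the use of this integral in rank one. Felder and M\"uller-Lennert
\cite{FM} evaluate such integrals by iterated residues, where the difficulty is to
show that the poles not indexed by partitions cancel. Negu\c{t} \cite{Neg} obtains
related integral formulas from the shuffle algebra and moduli of flags of sheaves.
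For large twists one can also argue geometrically, as in Aganagic, Frenkel and
Okounkov \cite[Appendix A]{AFO} and D'Alesio \cite{DA}. That argument rests on the
presentation of $\cM_{r,n}$ as a GIT quotient, the Koszul complex of the moment
map, and Serre's vanishing theorem.

Our proof starts from the fixed point sum, which \cite{C1} also uses as the
working definition of the form. After that it needs only the orthogonality of
Schur polynomials, the Cauchy identity, and the residues of a rational function of
one variable with simple poles. The simplification comes from introducing the two
factors of $M$ separately. If they are introduced together, the term $+z_1z_2$ in
$M$ gives the correction factor a denominator. If they are introduced one at a
time, the correction at each fixed point is a polynomial $\prod(1-zb/u)$. It needs
no analytic continuation, its zeros can be read off, and one argument serves for
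both steps. Specialization along a geometric progression is a familiar device from
Macdonald polynomials \cite[VI.6]{Mac}, and the resulting row-by-row form of the
fixed point weights is also known, see for instance \cite{AK}. What we add is the
induction in section \ref{grass}.

\section{Preliminaries}
\label{prelim}
We use the notation of \cite{Mac}. The Hall inner product on
$\Lambda=\C[p_1,p_2,\dots]$ is the bilinear form with
$(p_\mu,p_\nu)=\delta_{\mu\nu}\zee(\mu)$, or equivalently
$(s_\mu,s_\nu)=\delta_{\mu\nu}$.

Let $E=\sum c_m m$ be a finite integer combination of Laurent monomials $m$. We
identify a set of monomials with its sum. Write $\ov E=\sum c_m m^{-1}$, and let
$f\mapsto f(E)$ be the homomorphism with $p_j(E)=\sum c_m m^j$. It commutes with
substituting monomials for the variables. When $E$ has no constant term, put
\[\Omega(E)=\prod_m(1-m)^{-c_m},\qquad\mbox{so that}\quad
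\Omega(E+E')=\Omega(E)\Omega(E').\]
For any $E$ and a new variable $t$, we have the expansions
\begin{equation}
\label{cauchy}
\Omega(tE)=\sum_jt^jh_j(E)=\sum_\mu\frac{t^{|\mu|}p_\mu(E)}{\zee(\mu)},\qquad
\Omega(-tE)=\sum_j(-t)^je_j(E).
\end{equation}

In \eqref{main}, $m_f$ is multiplication by $f$ and $m_f^*$ is its adjoint. The
projection $\pi_n$ fixes $s_\mu$ if $\ell(\mu)\leq n$ and kills it otherwise, and
$\varphi_{(1-M)p_1}$ multiplies $p_\mu$ by $p_\mu(1-M)$. The vertex operators are
the mutually adjoint operators
\[
\Gamma_+(E)=\exp\Bigl(\sum_{j\geq1}p_j(E)\frac{\partial}{\partial p_j}\Bigr),\qquad
\Gamma_-(E)=\exp\Bigl(\sum_{j\geq1}p_j(E)\frac{p_j}{j}\Bigr).
\]

Let $X=x_1+\cdots+x_n$, and define
\[\CT G=\frac1{n!}\,[x_1^0\cdots x_n^0]\ G\prod_{i\neq j}(1-x_i/x_j).\]
The orthogonality of Schur polynomials in $n$ variables says that
\begin{equation}
\label{orth}
(f,\pi_ng)=\CT f(\ov X)g(X).
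\end{equation}
Under $\CT$, every factor $(1-m)^{-1}$ of an $\Omega$ is expanded in powers of $m$.
The resulting constant terms will be power series in $z_1,z_2$ whose coefficients
are Laurent polynomials in the $w_j$. We compare them with rational functions
inside the field $\C(w_j)((z_1))((z_2))$.

Finally, a Laurent polynomial $F$ in the $x_i$ has \emph{pole order at most $p$}
if $(x_1\cdots x_n)^pF$ is a polynomial.

\section{Grassmannians}
\label{grass}
In this section $r,n\geq1$. For $d=0,1,2$, let $M_d=\prod_{i=1}^d(1-z_i)$, so that
$M_0=1$ and $M_2=M$. Let $D_d(W)$ be the collection of $n$-element sets $U$ of
monomials $w_jz_1^{i_1}\cdots z_d^{i_d}$, with nonnegative exponents, such that
$u/z_i\in U$ whenever $u\in U$ is divisible by $z_i$. Thus $D_0(W)$ consists of the
$n$-element subsets of $W$, which are the fixed points of a Grassmannian, and
$D_2(W)$ consists of the $r$-tuples of Young diagrams with $n$ boxes in all. For a
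symmetric Laurent polynomial $F$ in $x_1,\dots,x_n$, set
\begin{align*}
I_d(F;W)&=\CT F(X)\,\Omega\bigl(W\ov X+(1-M_d)X\ov X\bigr),\\
S_d(F;W)&=\sum_{U\in D_d(W)}F(U)\,\Omega\bigl((W-M_dU)\ov U\bigr).
\end{align*}
The proof below shows in passing that $(W-M_dU)\ov U$ has no constant term.

\begin{thm}
\label{grassthm}
Suppose that $F$ has pole order at most $r-n$ if $d=0$, and at most $r-1$ if
$d=1,2$. Then $I_d(F;W)=S_d(F;W)$.
\end{thm}

\begin{proof}
Both sides are linear in $F$, so we may take its coefficients in $\C$.

Let $d=0$. For $m\geq1-r$, the function $x^{m+r-1}/\prod_j(x-w_j)$ has no pole at
the origin, and summing its residues gives
\[[x^0]\,x^m\Omega(W/x)=\sum_jw_j^m\,\Omega\bigl((W-w_j)/w_j\bigr).\]
Since $F\prod_{i\neq j}(1-x_i/x_j)$ has pole order at most $r-1$, we may apply this
in each variable. The terms in which two variables take the same value vanish.
Each $n$-element subset $U\subset W$ then occurs $n!$ times, with the weight
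\[F(U)\prod_{u\neq u'\in U}(1-u'/u)\prod_{u\in U}\Omega\bigl((W-u)/u\bigr)
=F(U)\,\Omega\bigl((W-U)\ov U\bigr).\]
This proves the case $d=0$.

Now let $d=1$ or $2$, and assume the theorem for $d-1$ in every rank. Write
$z=z_d$, and let $\ord$ be the order of vanishing in $z$. All limits are $z$-adic.
For $N\geq n$, consider the set of $rN$ monomials
\[A=(1+z+\cdots+z^{N-1})W.\]
For any $Y$ we have
\begin{equation}
\label{tele}
(1-z)(A-M_{d-1}Y)=W-M_dY-z^NW.
\end{equation}
The main point is that for $U\in D_{d-1}(A)$,
\[B=A-M_{d-1}U\]
\emph{is a set of monomials, which is disjoint from $U$ and contains
$A\setminus U$}. Indeed, if $d=1$ then $B=A\setminus U$. If $d=2$, then $U$ is a
union of rows of some lengths $m_a\geq0$, and
\[U=\sum_{a\in A}a(1+z_1+\cdots+z_1^{m_a-1}),\qquad B=\sum_{a\in A}az_1^{m_a}.\]
In particular, no denominator vanishes when the elements of $A$ are substituted
for the $rN$ framing variables, so the theorem for $d-1$ holds with $A$ in place
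of $W$. We apply it to
\[G_j(X)=(-z)^jF(X)\,e_j\bigl((A-M_{d-1}X)\ov X\bigr),\qquad j\geq0.\]
The pole order of $G_j$ is at most $r-1+j$, and $r-1+N\leq rN$. Therefore
\begin{equation}
\label{low}
I_{d-1}(G_j;A)=S_{d-1}(G_j;A)\qquad\mbox{for $j\leq N-n$.}
\end{equation}
It remains to sum each side over all $j$, and to bound the terms with $j>N-n$.

\emph{The left side.} By \eqref{cauchy} and \eqref{tele},
\[\sum_{j\geq0}I_{d-1}(G_j;A)=
\CT F(X)\,\Omega\bigl(W\ov X+(1-M_d)X\ov X\bigr)\,\Omega(-z^NW\ov X),\]
which tends to $I_d(F;W)$ as $N\rightarrow\infty$.

\emph{The right side.} Since $G_j(U)=(-z)^jF(U)e_j(B\ov U)$,
\begin{equation}
\label{right}
\sum_{j\geq0}S_{d-1}(G_j;A)=\sum_{U\in D_{d-1}(A)}F(U)
\prod_{b\in B,\,u\in U}\frac{1-zb/u}{1-b/u}.
\end{equation}
The product is nonzero exactly when $zB$ is disjoint from $U$. For $d=1$ this says
that $U$ is closed under division by $z$. For $d=2$ it says that $m_{za}\leq m_a$
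whenever $a,za\in A$. In both cases it says that $U\in D_d(W)$, and every element
of $D_d(W)$ occurs because $N\geq n$. For such $U$, neither $(1-z)B\ov U$ nor
$z^NW\ov U$ has a constant term, and by \eqref{tele} the product equals
\[\Omega\bigl((W-M_dU)\ov U\bigr)\,\Omega(-z^NW\ov U).\]
Hence \eqref{right} tends to $S_d(F;W)$.

\emph{The terms with $j>N-n$.} Clearly $\ord I_{d-1}(G_j;A)\geq j$. On the other
side, fix $U\in D_{d-1}(A)$ and put $s=\sum_{u\in U}\ord u$, so that
$\ord F(U)\geq-(r-1)s$. Expand $z^je_j(B\ov U)\Omega(B\ov U)$ as a sum of products
over the pairs $(b,u)\in B\times U$, in which the factor for $(b,u)$ is
\[\frac{zb}{u-b}\quad\mbox{for $j$ of the pairs,}\qquad
\frac{u}{u-b}\quad\mbox{for the others.}\]
Every factor has nonnegative order. The order is positive if the factor is of the
first kind, and also if $\ord b<\ord u$. For each $u$, the set $A$ has $r\ord u$
elements of order less than $\ord u$, and all but at most $n$ of them lie in $B$.
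So each product has order at least $\max(j,rs-n^2)$, and the term of $U$ in
$S_{d-1}(G_j;A)$ has order at least
\[\max(j,rs-n^2)-(r-1)s\ \geq\ \frac{j+(r-1)(rs-n^2)}{r}-(r-1)s\ \geq\ \frac jr-n^2.\]
By \eqref{low}, the difference of the two sums over $j$ therefore has order at
least $(N-n)/r-n^2$. Letting $N\rightarrow\infty$ gives $I_d(F;W)=S_d(F;W)$.
\end{proof}

\section{Moduli spaces of sheaves}
\label{sheaves}
We recall the localization formula on $\cM_{r,n}$ from Nakajima and Yoshioka
\cite[\S\S2--4]{NY}, with the conventions for the torus action used in \cite{C1}.
The fixed points are indexed by $U\in D_2(W)$. At such a point, the fiber of $\cV$
has character $U$, and the cotangent space has character
$z_1z_2\ov WU+(W-MU)\ov U$. The formula reads
\begin{equation}
\label{loc}
(f,g)_{\cM_{r,n},k}=\sum_{U\in D_2(W)}f(\ov U)g(U)e_n(U)^k\,
\Omega\bigl(z_1z_2\ov WU+(W-MU)\ov U\bigr).
\end{equation}

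\begin{thm}
\label{modthm}
Let $f,g\in\Lambda$ and $r,n\geq0$, and suppose that $f(x_1,\dots,x_n)$ has degree
at most $\delta$ in each variable. Then theorem A holds with
$k_0=\max(0,\delta-r+1)$.
\end{thm}

\begin{proof}
Each $e_n(U)$ is a monomial in the $z_i,w_j$, so \eqref{loc} gives part a. The
difference of two sequences with both properties has the form $\sum c_mm^k$, over
finitely many distinct monomials $m$, and vanishes for large $k$. By the
Vandermonde determinant all $c_m$ are zero, which gives uniqueness.

For part b, take the trace in the basis $p_\mu$, and move $m_f^*\Gamma_+(W)$ to the
other side of the inner product. By \eqref{orth} and \eqref{cauchy}, the right side
of \eqref{main} is
\begin{align}
&\sum_\mu\frac{p_\mu(1-M)}{\zee(\mu)}
\Bigl(\Gamma_-(W)fp_\mu,\ \pi_n\,e_n^k\,\Gamma_-(z_1z_2\ov W)gp_\mu\Bigr)\notag\\
&\qquad=\CT f(\ov X)g(X)e_n(X)^k\,
\Omega\bigl(z_1z_2\ov WX+W\ov X+(1-M)X\ov X\bigr).\label{trace}
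\end{align}
The sum converges as a power series in $z_1,z_2$, because $p_\mu(1-M)$ has no terms
of degree below $|\mu|$.

Let $k\geq k_0$. For every $l\geq0$, the Laurent polynomial
\[F_l(X)=f(\ov X)g(X)e_n(X)^kh_l(\ov WX)\]
has pole order at most $\delta-k\leq r-1$. If $r,n\geq1$, theorem \ref{grassthm}
shows that \eqref{trace} equals
\[\sum_l(z_1z_2)^lI_2(F_l;W)=\sum_l(z_1z_2)^lS_2(F_l;W).\]
Both sums converge $z_2$-adically, and the second is \eqref{loc} by \eqref{cauchy}.

If $n=0$, then \eqref{loc} and \eqref{trace} are both the product of the constant
terms of $f$ and $g$. If $r=0<n$, then \eqref{loc} is an empty sum, and
\eqref{trace} vanishes because $k>\delta$, so that every monomial under $\CT$ has
positive total degree in the $x_i$.
\end{proof}

\emph{Remark.} The trace also converges numerically when $|z_1|,|z_2|<1$ and
$|z_1z_2w_i|<|w_j|$ for all $i,j$. Choose $R$ with $|w_j|<R$ and $|z_1z_2|R<|w_j|$
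for all $j$. Then the expansions in \eqref{trace} converge absolutely and uniformly
on the torus $|x_i|=R$, and the constant term is an integral over that torus.

\section{Examples}
We end with two examples concerning the value of $k_0$.

\emph{Example.} Let $f=s_\mu$ with $\mu_1<r$. We may take $\delta=\mu_1$, so
\eqref{main} holds for every $g$ and every $k\geq0$. In particular, for $r\geq1$
the $K$-theoretic instanton partition function has coefficients
\[(1,1)_{\cM_{r,n},0}=
\Tr_\Lambda\varphi_{(1-M)p_1}\Gamma_+(W)\pi_n\Gamma_-(z_1z_2\ov W).\]

\emph{Example.} The bound cannot be lowered in general. Take $n=1$, $g=1$ and
$f=p_1^\delta$ with $\delta\geq r$, and let $k=\delta-r=k_0-1$. With $R$ as in the
remark, \eqref{trace} becomes
\[\frac{1-z_1z_2}{M}\oint_{|x|=R}
\frac{\Omega(z_1z_2\ov Wx)}{\prod_j(x-w_j)}\,\frac{dx}{2\pi ix}.\]
The residues at $x=w_j$ add up to \eqref{loc}. The residue at the origin shows that
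the trace differs from $(f,g)_{\cM_{r,1},k}$ by
\[\frac{(-1)^r(1-z_1z_2)}{M\,w_1\cdots w_r}\neq0.\]

\end{document}
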